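# Virtual $O(\alpha_s)$ corrections to $b\to s\gamma$ with three exact quark masses and both photon helicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the two-loop matrix element of the four-Fermi operator $O_2$ for $b\to s\gamma$, keeping the exact dependence on $m_b$, $m_c$ and $m_s$. Earlier calculations set $m_s=0$, where only the left-handed photon amplitude survives. We obtain both helicity amplitudes as one-dimensional integrals over dilogarithms, and the matching one-loop amplitudes of $O_8$ in closed form. For $m_s\ll m_c$, a single Mellin-Barnes integral gives the new right-handed amplitude to all orders in $m_c/m_b$. These results determine the $O(\alpha_s)$ correction to the quark-level relation $A_R/A_L=m_s/m_b$, apart from the small penguin-operator terms. The correction contains a logarithm of $m_s$, amounts to about 20%, and is largely a strong phase.

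## 1 Introduction

The decay $b\to s\gamma$ tests the Standard Model through its rate and through the polarization of the photon. Both follow from the effective Hamiltonian

$$H_{\rm eff}=-\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^*\sum_{j=1}^8C_j(\mu)O_j(\mu).\tag{1.1}$$

We use the basis of Greub, Hurth and Wyler [1], whose important operators are

$$\begin{aligned}
O_2&=(\bar c_L\gamma^\mu b_L)(\bar s_L\gamma_\mu c_L),\\
O_7&=\frac{e}{16\pi^2}\,\bar s\,\sigma^{\mu\nu}\big(m_b(\mu)P_R+m_s(\mu)P_L\big)b\,F_{\mu\nu},\\
O_8&=\frac{g_s}{16\pi^2}\,\bar s\,\sigma^{\mu\nu}\big(m_b(\mu)P_R+m_s(\mu)P_L\big)T^Ab\,G^A_{\mu\nu}.
\end{aligned}\tag{1.2}$$

The colour-rearranged operator $O_1$ does not contribute at the order considered. As in [1], we neglect the two-loop matrix elements of the penguin operators $O_3,\dots,O_6$, whose coefficients are small. Their one-loop effects are contained in $C_7^{\rm eff}$ and $C_8^{\rm eff}$.

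The two-loop matrix element of $O_2$ was found in [1] as an expansion in $z=m_c^2/m_b^2$ through $z^3$. Buras, Czarnecki, Misiak and Urban extended the expansion [2] and then gave integral representations exact in $z$ [3]. Fael, Lange, Schönwald and Steinhauser expressed the result through harmonic polylogarithms [4]. It is also known for virtual photons [5]. The three-loop terms have been calculated [4,6], and the $O(\alpha_s^2)$ interference with $O_7$ is now available at the physical charm mass [7].

All of these calculations use a massless strange quark. This is adequate for the rate, but it removes one of the two helicity amplitudes altogether. At lowest order the right-handed amplitude is $m_s/m_b$ times the left-handed one. This relation underlies the use of the time-dependent CP asymmetry in $B\to K^*\gamma$ as a null test [8]. Ball and Zwicky [9] regarded radiative corrections to the $m_s/m_b$ term as the likely dominant correction to their prediction, and estimated them from a meson-level calculation [10]. Right-handed photons accompanied by an additional gluon were studied in [9,11]. A nonzero $m_s$ was kept in the Bremsstrahlung and $O_7$ corrections [12], but to our knowledge not in the two-loop vertex.

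We calculate this vertex for arbitrary $z$ and $\rho=m_s^2/m_b^2$. We take the one-loop building blocks and the renormalization constants from [1], and also the idea of generating the mass expansion by a Mellin-Barnes integral. Our reduction extends an observation of [3]: for $m_s=0$, the numerator cancels the gluon propagator in the diagrams where the charm quark emits the photon. For $m_s\ne0$ we find that just one finite integral escapes this cancellation.

Section 2 treats $O_2$, and sections 3 and 4 treat $O_7$ and $O_8$. Section 5 gives the ratio of the helicity amplitudes. Appendix A reduces the exact result to one integration, and Appendix B derives the Mellin-Barnes representation.

## 2 Virtual corrections to $O_2$ with a massive strange quark

We work in $d=4-2\epsilon$ dimensions with anticommuting $\gamma_5$ and $\overline{\rm MS}$ subtraction. The $b$ quark, $s$ quark and photon have momenta $p$, $p'$ and $q$. The photon polarization $\varepsilon$ satisfies $(\varepsilon q)=0$. We write $\bar x=1-x$ for any Feynman parameter and define

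$$\Delta=2(p'q)=m_b^2-m_s^2,\qquad \eta=(\varepsilon p),\qquad \omega=\frac{m_c^2-i0}{x\bar x}.\tag{2.1}$$

Left- and right-handed photons are described by

$$D_L=m_b\,\bar u(p')\not{\varepsilon}\not{q}\,P_R\,u(p),\qquad D_R=m_s\,\bar u(p')\not{\varepsilon}\not{q}\,P_L\,u(p).\tag{2.2}$$

For $i=2,8$ the renormalized matrix elements will take the form

$$\langle s\gamma|O_i|b\rangle=\frac{e}{8\pi^2}\frac{\alpha_s}{4\pi}\left[\Big(\ell_i\log\frac{m_b}{\mu}+r_i\Big)D_L+\Big(\ell_i\log\frac{m_b}{\mu}+r_i'\Big)D_R\right].\tag{2.3}$$

The known results are $\ell_i$ and the values of $r_i$ at $\rho=0$.

### 2.1 Regularized two-loop contribution of $O_2$

A charm loop connected to the open quark line only at the operator vertex gives zero for a real photon. The other diagrams fall into the four classes of [1]. In classes 1 and 2 the photon leaves the open line, and in classes 3 and 4 it leaves the charm loop. The gluon ends on the $s$ quark in classes 1 and 3, and on the $b$ quark in classes 2 and 4. We write class $n$ as

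$$M_2(n)=\frac{e}{8\pi^2}\frac{\alpha_s}{\pi}C_FQ_n\,G_n,\qquad G_n=G_n^LD_L+G_n^RD_R,\tag{2.4}$$

with $Q_{1,2}=Q_d=-1/3$, $Q_{3,4}=Q_u=2/3$ and $C_F=4/3$.

Only classes 1 and 3 need to be calculated. To see this, reverse their Dirac strings, let $\gamma^\mu\to-\gamma^\mu$, and substitute $p\leftrightarrow-p'$, $m_s\leftrightarrow m_b$ and $P_L\leftrightarrow P_R$. This gives minus the integrands of classes 2 and 4. The same operation sends $D_L\leftrightarrow-D_R$. Hence

$$G_2^{L,R}=G_1^{R,L}\big|_{m_s\leftrightarrow m_b},\qquad G_4^{L,R}=G_3^{R,L}\big|_{m_s\leftrightarrow m_b}.\tag{2.5}$$

**Building blocks.** Let $r$ be the gluon momentum leaving the charm loop. We use $\wedge$ for the antisymmetrized product of Dirac matrices, so that $v\wedge w=\frac12[\not{v},\not{w}]$. We also set $F=\not{\varepsilon}\not{q}$ and $f=(qr)\varepsilon-(\varepsilon r)q$. The charm loops without and with the photon are [1,13]

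$$\begin{aligned}
I_\beta&=-\frac{g_s}{4\pi^2}N(1-\epsilon)\Gamma(\epsilon)\int_0^1\!dx\,\frac{(x\bar x)^{1-\epsilon}}{(\omega-r^2)^\epsilon}\,(r_\beta\not{r}-r^2\gamma_\beta)P_LT^A,\\
J_\beta&=\frac{eg_sQ_u}{4\pi^2}N(1+\epsilon)\Gamma(1+\epsilon)\int_0^1\!dx\,dy\,\frac{(x\bar x)^{-\epsilon}\,(yA_\beta-B_\beta)}{[\omega-(r+yq)^2]^{1+\epsilon}}P_LT^A,
\end{aligned}\tag{2.6}$$

where $N=(\mu^2e^{\gamma_E})^\epsilon$ and

$$A_\beta=f\wedge\gamma_\beta\wedge r+F\wedge\big[(qr)\gamma_\beta-q_\beta r\big],\qquad B_\beta=-F\wedge\big[r^2\gamma_\beta-r_\beta r\big].\tag{2.7}$$

To reach this form of $J_\beta$ from [1], eliminate $\Delta i_5$ and $\Delta i_6$ with the Ward identities given there, rescale $y\to\bar xy$, and symmetrize under $x\leftrightarrow\bar x$. Both blocks are transverse to $r$ and independent of the external masses.

Below, $m=m_s$, $k=p-r$, $k'=p'-r$ and $[dr]=d^dr/(i\pi^{d/2})$. An integral sign without a measure means $\int_0^1dx\,dy\,da$.

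**Class 1.** The Dirac equation gives

$$\bar u\not{\varepsilon}\not{q}P_{R,L}u=-2\eta\,\bar uP_{R,L}u+\text{terms of the form }\bar u\not{\varepsilon}P_{L,R}u.\tag{2.8}$$

The complete amplitude is gauge invariant, so its terms proportional to $\eta$ determine it. We write $\doteq$ for equality of these terms. Reducible diagrams contain none. The $r_\beta\not{r}$ part of $I_\beta$ contains none either, because it cancels the $k'$ propagator and leaves an integral depending on $p$ alone. Therefore

$$G_1\doteq\frac{N^2}{2}(1-\epsilon)\Gamma(\epsilon)\int_0^1\!dx\,(x\bar x)^{1-\epsilon}\!\int[dr]\,\frac{\bar u\gamma^\beta(\not{k}'+m)\not{\varepsilon}(\not{k}+m)\gamma_\beta P_Lu}{(k'^2-m^2)(k^2-m^2)(\omega-r^2)^\epsilon}.\tag{2.9}$$

We give the three denominators the parameters $a\bar y$, $ay$ and $\bar a$, and shift $r=l+a\bar yp'+ayp$. The combined denominator is $\Lambda_s-l^2$, where

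$$\Lambda_s=\bar a\omega+a^2m_s^2-a\bar ay\Delta,\qquad \Lambda_b=\bar a\omega+a^2m_b^2+a\bar ay\Delta.\tag{2.10}$$

Here $\Lambda_b$ is the image of $\Lambda_s$ under (2.5). Terms quadratic in $l$ contain no $\eta$. For the others we need

$$\begin{aligned}
\not{k}\not{\varepsilon}\not{k}'&\doteq2\eta\bar a\,[(1-ay)\not{p}+(1-a\bar y)\not{p}'],&\varepsilon\cdot(k+k')&\doteq2\bar a\eta,\\
\not{k}'\not{\varepsilon}\not{k}&\doteq-2\eta a\bar a\,[y\not{p}+\bar y\not{p}'],&\not{k}'\not{\varepsilon}+\not{\varepsilon}\not{k}&\doteq-2a\eta.
\end{aligned}\tag{2.11}$$

After contracting $\gamma^\beta\cdots\gamma_\beta$ and integrating over $l$, we find

$$\begin{aligned}
G_1^L&=N^2(1-\epsilon)\Gamma(2\epsilon)\int(x\bar x)^{1-\epsilon}\bar a^\epsilon\,a\,[1-(1-\epsilon)ay]\,\Lambda_s^{-2\epsilon},\\
G_1^R&=-N^2(1-\epsilon)\Gamma(2\epsilon)\int(x\bar x)^{1-\epsilon}\bar a^\epsilon\,a\Big[1+(1-\epsilon)a\bar y+\frac{\epsilon a}{\bar a}\Big]\Lambda_s^{-2\epsilon}.
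\end{aligned}\tag{2.12}$$

In the last term we use $\epsilon\bar a^{\epsilon-1}=\delta(\bar a)+\epsilon[1/\bar a]_++O(\epsilon^2)$, and note that $\Lambda_s=m_s^2$ at $a=1$. Through order $\epsilon^0$,

$$\begin{aligned}
G_1^L&=\frac1{36\epsilon}-\frac1{216}-\int x\bar x\,a(1-ay)\log\frac{\Lambda_s}{\mu^2},\\
G_1^R&=-\frac5{36\epsilon}+\frac{29}{216}+\frac16\log\frac{m_s^2}{\mu^2}+\int x\bar x\,a(1+a\bar y)\log\frac{\Lambda_s}{\mu^2}.
\end{aligned}\tag{2.13}$$

**Class 3.** Using the Dirac equation for the $s$ quark, we have

$$G_3=\frac{N^2}{2}(1+\epsilon)\Gamma(1+\epsilon)\int_0^1\frac{dx\,dy}{(x\bar x)^\epsilon}\int[dr]\,\frac{\bar u\,(2p'^\beta-\gamma^\beta\not{r})(yA_\beta-B_\beta)P_Lu}{r^2\,(k'^2-m^2)\,[\omega-(r+yq)^2]^{1+\epsilon}}.\tag{2.14}$$

Transversality allows the replacement $\gamma^\beta\not{r}\to-\not{r}\gamma^\beta$. For an antisymmetrized product $K$ of two matrices, $\gamma^\beta(\gamma_\beta\wedge K)=(d-2)K$. With $(fr)=0$ and $\not{q}F=0$, this gives

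$$\begin{aligned}
\gamma^\beta\not{r}A_\beta&=-(d-2)\,r^2\not{f}-(d-3)(qr)\not{r}F,\\
\gamma^\beta\not{r}B_\beta&=r^2\big[(d-3)\,r\wedge F-(d-2)\not{f}\big].
\end{aligned}\tag{2.15}$$

Now decompose $r=ap'+\nu q+r_\perp$, with $r_\perp$ orthogonal to $p'$ and $q$. Then

$$a=\frac{2(qr)}{\Delta},\qquad \nu\Delta=2(rp')-2am^2,\qquad r_\perp^2=r^2-2a(rp')+a^2m^2.\tag{2.16}$$

Averaging over the direction of $r_\perp$ leaves two structures, $W=\frac12\{\not{p}',F\}$ and $V=\frac12[\not{p}',F]$:

$$r\wedge F\to aW,\qquad\not{f}\to-aV,\qquad f\wedge p'\wedge r\to-\Big(\frac{a\nu\Delta}{2}+\frac{r_\perp^2}{d-2}\Big)W.\tag{2.17}$$

We may also replace $2a(rp')$ by $ar^2$. The difference cancels the quark propagator, and the remaining integral of $(qr)$ is proportional to $q^2=0$. The four pieces of the numerator become

$$\begin{aligned}
2p'^\beta A_\beta&\to-\frac{(1-\epsilon a)r^2-(1-2\epsilon)a^2m^2}{1-\epsilon}\,W,\\
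2p'^\beta B_\beta&\to-(2-a)\,r^2W,\\
\gamma^\beta\not{r}A_\beta&\to2(1-\epsilon)\,ar^2V-\tfrac12(1-2\epsilon)\,a^2\Delta\,(W+V),\\
\gamma^\beta\not{r}B_\beta&\to ar^2\big[(1-2\epsilon)W+2(1-\epsilon)V\big].
\end{aligned}\tag{2.18}$$

Between $\bar u$ and $P_Lu$, the combinations $W-V$ and $W+V$ equal $D_L$ and $D_R$. The numerator of (2.14) is thus equivalent to

$$r^2(n_LD_L+n_RD_R)+\frac{ya^2}{2}(1-2\epsilon)\Big[\frac{m_s^2}{1-\epsilon}(D_L+D_R)+\Delta\,D_R\Big],\tag{2.19}$$

where

$$\begin{aligned}
n_L&=\bar a-\frac y2\,\frac{1-(2-3\epsilon+2\epsilon^2)a}{1-\epsilon},\\
n_R&=1+(1-2\epsilon)a-\frac y2\,\frac{1+(2-5\epsilon+2\epsilon^2)a}{1-\epsilon}.
\end{aligned}\tag{2.20}$$

Since $q^2=0$, loop integration turns each power of $a=2(qr)/\Delta$ into the same power of the Feynman parameter of the quark propagator. We can therefore use one symbol for both.

The first term of (2.19) gives a two-point integral, again with denominator $\Lambda_s$. The second term keeps the gluon propagator. It is finite, so we set $\epsilon=0$ and obtain the integral

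$$T_s=\int ya^2\int_0^{\bar a}\frac{dv}{v(\omega-ay\Delta)+a^2m_s^2}=\int\frac{ya^2}{\omega-ay\Delta}\,\log\frac{\Lambda_s}{a^2m_s^2}.\tag{2.21}$$

We call its image under $m_s\leftrightarrow m_b$ $T_b$. Altogether,

$$G_3^{L,R}=-\frac{N^2}{2}(1+\epsilon)\Gamma(2\epsilon)\int(x\bar x)^{-\epsilon}\bar a^\epsilon\,n_{L,R}\,\Lambda_s^{-2\epsilon}+\frac{m_{s,b}^2}{4}\,T_s+O(\epsilon).\tag{2.22}$$

From now on $n_{L,R}$ denote their values at $\epsilon=0$. Expanding (2.22) gives

$$\begin{aligned}
G_3^L&=-\frac1{8\epsilon}-\frac3{16}+\frac12\int n_L\log\frac{\Lambda_s}{\mu^2}+\frac{m_s^2}{4}T_s,\\
G_3^R&=-\frac1{4\epsilon}-\frac14+\frac12\int n_R\log\frac{\Lambda_s}{\mu^2}+\frac{m_b^2}{4}T_s.
\end{aligned}\tag{2.23}$$

### 2.2 Counterterms

The renormalization constants do not depend on the masses. Those whose operators have nonzero matrix elements are [1]

$$(\delta Z_{25},\ \delta Z_{26},\ \delta Z_{27})=\frac{\alpha_sC_F}{\pi\epsilon}\Big(-\frac1{48},\ \frac1{16},\ \frac{3Q_u}{8}-\frac{Q_d}{18}\Big).\tag{2.24}$$

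The evanescent counterterms involve a charm loop coupled only to the real photon. Their vanishing [1] is unaffected by $m_s$.

The $b$-quark loop of $O_5$ gives $(e/8\pi^2)\,Q_d\,(m_b/\mu)^{-2\epsilon}D_L$ up to $O(\epsilon^2)$, and that of $O_6$ gives three times as much [1]. For $m_s\neq0$ the $s$-quark loops add the same expressions with $m_b\to m_s$ and $D_L\to D_R$. In units of $(e/8\pi^2)\,\alpha_sC_F/\pi$, the counterterms sum to

$$\frac{Q_d}{6\epsilon}\Big[\Big(\frac{m_b}{\mu}\Big)^{-2\epsilon}D_L+\Big(\frac{m_s}{\mu}\Big)^{-2\epsilon}D_R\Big]+\frac1\epsilon\Big(\frac{3Q_u}{8}-\frac{Q_d}{18}\Big)(D_L+D_R).\tag{2.25}$$

### 2.3 Renormalized contribution proportional to $C_2$

We add (2.13), (2.23), their images under (2.5), and (2.25). The poles cancel for each charge and each helicity. The separate logarithms $\frac16\log(m_{s,b}^2/\mu^2)$ cancel too. The sum has the form (2.3), and our main result is

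$$\boxed{\begin{aligned}
r_2&=-\frac{434}{243}+\frac{16}{9}\int\Big[w_1\log\frac{\Lambda_s}{m_b^2}+w_2\log\frac{\Lambda_b}{m_b^2}\Big]+\frac89\,m_s^2\,(T_s+T_b),\\
r_2'&=-\frac{434}{243}+\frac{16}{9}\int\Big[w_2\log\frac{\Lambda_s}{m_b^2}+w_1\log\frac{\Lambda_b}{m_b^2}\Big]+\frac89\,m_b^2\,(T_s+T_b),
\end{aligned}}\tag{2.26}$$

with

$$\begin{aligned}
w_1&=\bar a-\frac y2(1-2a)+x\bar x\,a(1-ay),\\
w_2&=1+a-\frac y2(1+2a)-x\bar x\,a(1+a\bar y).
\end{aligned}\tag{2.27}$$

No mass has been expanded. The $y$ and $a$ integrations are done in Appendix A. The scale dependence is $\ell_2=\frac{32}{9}\int(w_1+w_2)=\frac{416}{81}$, as the known anomalous dimension requires.

We can compare (2.26) with the literature at both ends of the range of $\rho$.

*The limit $\rho=0$.* The functions $G_3^L$ and $G_4^L$ reduce to eqs. (5.8) and (5.9) of [3] for every $z$. The variable $v$ used there is $a$ and $\bar a$, respectively. At $z=0$ and $\mu=m_b$ the finite parts of $G_1^L,\dots,G_4^L$ are

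$$\frac{37}{216}+\frac{i\pi}{18},\qquad\frac{13}{216},\qquad-\frac{15}{16}-\frac{i\pi}{4},\qquad-\frac78,$$

in agreement with [1]. By (2.5), the second and fourth values test our right-handed formulae.

*The limit $\rho=1$.* The previous comparison is blind to the normalization of $T_{s,b}$. For equal external masses, however, classes 3 and 4 have the form of the $\gamma\gamma Z$ triangle contribution to the muon magnetic moment with a heavy $Z$. Up to a $z$-independent constant, $G_3^L+G_4^L$ is then, in units $m_b=1$,

$$H(z)=\int_0^1dx\,da\Big[\frac34\log(\bar a\omega+a^2)+\frac{a^2}{4\omega}\log\Big(1+\frac{\bar a\omega}{a^2}\Big)\Big].\tag{2.28}$$

The limits of small and large $z$ are elementary. At $z=1$ one uses $\bar a+x\bar xa^2=(1-xa)(1-\bar xa)$. The results are

$$-4H-3=\begin{cases}\ 5/2,&z=0,\\ \ 11/6-8\pi^2/9,&z=1,\\ \ -3\log z-6,&z\to\infty.\end{cases}\tag{2.29}$$

These are the known terms accompanying $3\log(M_Z^2/m_\mu^2)$ for a light, an equal-mass and a heavy loop fermion [14]. The coefficient of the logarithm fixes the factor $-4$, and the shift $-3$ is a mass-independent matching constant. Two independent constants remain, and both agree.

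### 2.4 The right-handed amplitude for a light strange quark

Subtracting the two lines of (2.26) gives

$$r_2'-r_2=\frac{16}{9}\,(2\delta_u-\delta_d),\tag{2.30}$$

$$\delta_d=\int x\bar x\,a(2+a-2ay)\log\frac{\Lambda_s}{\Lambda_b},\qquad\delta_u=\int a\bar y\,\log\frac{\Lambda_s}{\Lambda_b}+\frac\Delta4(T_s+T_b).\tag{2.31}$$

We now set $m_b=1$ and drop terms that vanish as $\rho\to0$ at fixed $z$. Only $T_s$ is singular in this limit. By (2.21) it contains $h(z)\log\rho$, with

$$h(z)=-\int\frac{ya^2}{\omega-ay}=\frac12+2z-2z\sqrt{1-4z}\;\varphi(z)+z(1-2z)\,\varphi^2(z),\tag{2.32}$$

$$\varphi(z)=\log\frac{1+\sqrt{1-4z}}{1-\sqrt{1-4z}}-i\pi\qquad(z<1/4).$$

To verify (2.32), integrate over $y$ and $x$ to get $\frac12+z\int_0^1da\,\varphi^2(z/a)$. Then change variables using $a/z=2-2\cosh\varphi(z/a)$. The logarithm of $\rho$ comes from a gluon collinear with the strange quark.

Appendix B derives the complete dependence on $z$:

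$$\delta_{d,u}=\frac1{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}\frac{dt\;z^{-t}}{t(t+1)}\,P(t)\,\Phi_{d,u}(t),\tag{2.33}$$

$$\begin{aligned}
\Phi_d&=b(t+1)\Big[\frac{e^{-i\pi t}(t+6)}{(t+2)(t+3)}-P\,\frac{t^2-t+2}{2}\Big]-\frac{P\,(4t^2+5t-3)}{(2t+3)(t+2)(t+3)},\\
\Phi_u&=\frac{b(t)}{t+2}\Big[e^{-i\pi t}\Big(\frac1{t+2}+\frac{t\,\Psi}{4}\Big)-P\,\frac{t^2+2t+6}{4}\Big]-\frac{P\,(4t^2+3t-6)}{2(t+1)(t+2)^2}.
\end{aligned}\tag{2.34}$$

Here

$$\begin{gathered}
P=\frac{\pi}{\sin\pi t},\qquad b(t)=\frac{\Gamma^2(1+t)}{\Gamma(2+2t)},\\
\Psi=\log\rho+i\pi+\psi(1+t)+\psi(1-t)+2\gamma_E+\frac2{t+1}.
\end{gathered}\tag{2.35}$$

Away from its poles, $b(t)$ behaves like $4^{-t}$ times a power of $t$. We may therefore close the contour to the left for $z<1/4$ and to the right for $z>1/4$. The poles on the left lie at $t=0,-1,-2,\dots$ and at $t=-3/2$. Hence $z^{3/2}$ is the only odd power of $m_c$ in the whole expansion.

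With $L=\log z$ and $\tilde L=L+i\pi$, the residues through order $z^3$ are

$$\begin{aligned}
\delta_d={}&-\frac{49}{72}+\frac{\pi^2}{36}-\frac{i\pi}{6}+\Big[7-\frac{\pi^2}{3}+\frac52\tilde L\Big]z+\frac{4\pi^2}{3}z^{3/2}\\
&+\Big[-\frac58-\frac{\pi^2}{6}+\frac{21}{4}L-\frac54L^2-3\tilde L+2\tilde L^2\Big]z^2\\
&+\Big[\frac{112}{27}-\frac{10\pi^2}{9}-\frac53L-\frac{17}{6}L^2+\frac73\tilde L-\tilde L^2\Big]z^3+\dots
\end{aligned}\tag{2.36}$$

$$\begin{aligned}
\delta_u={}&\frac{h(z)}{4}(\log\rho+i\pi)-\frac{13}{8}+\frac{\pi^2}{8}-\frac{i\pi}{4}\\
&+\Big[-6+5\zeta(3)+\Big(\frac{5\pi^2}{12}-\frac52\Big)L-\frac52\tilde L-\tilde L^2-\frac{\tilde L^3}{12}\Big]z\\
&+\Big[-\frac{87}{16}-\frac{\pi^2}{3}+2\zeta(3)+\Big(\frac58+\frac{\pi^2}{6}\Big)L-\frac58L^2+\frac{L^3}{3}+\frac{11}{4}\tilde L+\frac{\tilde L^2}{4}-\frac{\tilde L^3}{2}\Big]z^2\\
&+\Big[\frac{57}{8}+\frac{3\pi^2}{4}-\frac{15}{8}L+\frac94L^2-5\tilde L-\frac34\tilde L^2\Big]z^3+\dots
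\end{aligned}\tag{2.37}$$

Adding (2.30) to the known $r_2$ at $\rho=0$ gives $r_2'$. Like $r_2$, it is finite for $z\to0$. Unlike $r_2$, it has no limit for $m_s\to0$, although the amplitude $r_2'D_R$ still vanishes.

## 3 $O(\alpha_s)$ corrections to $O_7$

The virtual corrections to $O_7$ with $m_s\neq0$ are known [12], and we need only one property of them. For a real photon, the on-shell matrix element of $\bar s\sigma^{\mu\nu}b\,F_{\mu\nu}$ contains a single form factor, because QCD conserves parity. Inserting $\gamma_5$ amounts to replacing $F_{\mu\nu}$ by its dual, which leaves this form factor unchanged. Therefore

$$\langle s\gamma|O_7|b\rangle=\frac{e}{8\pi^2}\,(1+K_7)\,\bar u\not{\varepsilon}\not{q}\,\big[m_b(\mu)P_R+m_s(\mu)P_L\big]u.\tag{3.1}$$

The infrared-divergent correction $K_7=O(\alpha_s)$ is common to both helicities. It cancels in their ratio.

## 4 Virtual corrections to $O_8$

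Two irreducible diagrams contribute, and they are related as in (2.5). We use the normalization (2.4) with charge $Q_d$. The diagram in which the photon and gluon attach to the $s$ line is

$$G_8\doteq-\frac N4\int[dr]\,\frac{\bar u\,\mathcal N\,(m_bP_R+m_sP_L)\,u}{r^2(k'^2-m^2)(k^2-m^2)},\tag{4.1}$$

$$\begin{aligned}
\mathcal N&=(2p'^\beta+\not{r}\gamma^\beta)\not{\varepsilon}(\not{k}+m)(r\wedge\gamma_\beta)\\
&=2\not{\varepsilon}(\not{k}+m)(r\wedge p')+4m(\varepsilon r)\not{r}-r^2\big[2\not{k}\not{\varepsilon}+\not{\varepsilon}(\not{k}+m)\big]+2\epsilon\not{r}\not{\varepsilon}(\not{k}-m)\not{r}.
\end{aligned}\tag{4.2}$$

First replace the chiral factor in (4.1) by 1, and use the parameters of class 1 with $\omega=0$. The first two terms of $\mathcal N$ give

$$4\eta\Big[ay\Big(\bar am_b^2+\frac{a\bar y\Delta}{2}\Big)+a^2\bar ym^2-a\bar ay\,mm_b-\frac{d-1}{d}\,l^2\Big].\tag{4.3}$$

The third term cancels the gluon propagator and integrates to $-\eta\,\Gamma(\epsilon)m^{-2\epsilon}$. In the fourth term only an ultraviolet pole could contribute. The poles from $\not{r}\not{\varepsilon}\not{p}\not{r}$ and $-r^2\not{r}\not{\varepsilon}$ cancel in the coefficient of $\eta$, so this term drops out.

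The coefficient of $\bar u\not{\varepsilon}\not{q}u$ is then $U_0+m_sm_bU_1$, where

$$\begin{aligned}
U_0&=-\frac1{2\epsilon}+\frac14+\frac18\log\frac{m_s^2}{\mu^2}+\frac34\int a\log\frac{\Lambda_s}{\mu^2}-\frac12\int\frac{a^2\big[\bar ay\,m_b^2+a\bar y(m_s^2+y\Delta/2)\big]}{\Lambda_s},\\
U_1&=\frac12\int\frac{a^2\bar ay}{\Lambda_s}.
\end{aligned}\tag{4.4}$$

Replacing the chiral factor by $\gamma_5$ instead reverses the sign of $m_b$. It follows that $G_8^{L,R}=U_0+m_{s,b}^2U_1$.

To integrate, put $\tau=m_b^2/m_s^2$ and $t=1+y(\tau-1)$, so that $\Lambda_s=am_s^2(1-\bar at)$. For $0<\tau<1$ we expand in $t$, integrate term by term and resum. The result extends to $\tau>1$ by continuation with $\tau\to\tau+i0$:

$$G_8^{L,R}=-\frac1{2\epsilon}+\frac12\log\frac{m_s^2}{\mu^2}+g_{L,R}(\tau),\tag{4.5}$$

$$\begin{aligned}
g_L(\tau)&=-1+\frac1{4\tau}+\frac{1-\tau+2\tau^2}{4\tau^2}\log(1-\tau)+\frac{\pi^2/6-{\rm Li}_2(\tau)}{2(1-\tau)},\\
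g_R(\tau)&=-\frac54+\frac{1+\tau}{2\tau}\log(1-\tau)+\frac{\pi^2/6-{\rm Li}_2(\tau)}{1-\tau}.
\end{aligned}\tag{4.6}$$

We add the $b$-line diagram and the counterterm $\delta Z_{87}=\alpha_sC_FQ_d/(\pi\epsilon)$. This gives $\ell_8=-32/9$ and

$$\begin{aligned}
r_8&=-\frac{16}{9}\Big[g_L(1/\rho+i0)+g_R(\rho)+\frac12\log\rho\Big],\\
r_8'&=-\frac{16}{9}\Big[g_R(1/\rho+i0)+g_L(\rho)+\frac12\log\rho\Big].
\end{aligned}\tag{4.7}$$

Both are finite for $\rho\to0$:

$$r_8\to\frac{44}{9}-\frac{8\pi^2}{27}+\frac{8\pi i}{9},\qquad r_8'\to\frac{34}{9}-\frac{4\pi^2}{27}+\frac{8\pi i}{9}.\tag{4.8}$$

The first value is that of [1].

Equal masses provide a second check. There $g_L(1)=g_R(1)=-1/4$. In QED the two diagrams thus correct a dipole vertex by $-\frac{\alpha}{4\pi}[2+4\log(\mu^2/m^2)]$. The tensor-current correction at zero momentum transfer adds $-\frac{\alpha}{4\pi}\log(\mu^2/m^2)$. The sum agrees with eq. (3.2) of [15].

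## 5 Results and conclusions

Equations (2.26) and (4.7) give the virtual $O(\alpha_s)$ matrix elements of $O_2$ and $O_8$ for arbitrary quark masses and both photon helicities. Let $A_L$ and $A_R$ be the coefficients of $\bar u\not{\varepsilon}\not{q}P_Ru$ and $\bar u\not{\varepsilon}\not{q}P_Lu$ in the decay amplitude. Combining our results with (3.1), we obtain the infrared-finite ratio

$$\frac{A_R}{A_L}=\frac{m_s(\mu)}{m_b(\mu)}\,\mathcal R,\qquad\mathcal R=1+\frac{\alpha_s}{4\pi}\,\frac{C_2\,(r_2'-r_2)+C_8^{\rm eff}\,(r_8'-r_8)}{C_7^{\rm eff}}.\tag{5.1}$$

The explicit logarithms of $\mu$ cancel. So do the $O(\alpha_s)$ corrections to $C_7^{\rm eff}$, so leading logarithmic Wilson coefficients suffice.

As an illustration, we take $C_2=1.092$, $C_7^{\rm eff}=-0.299$ and $C_8^{\rm eff}=-0.143$ from [1], with $\alpha_s=0.215$ and $m_s/m_b=1/50$. Equations (2.36), (2.37) and (4.8) then give:

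| $m_c/m_b$ | $r_2'-r_2$ | $\mathcal R$ |
|---|---|---|
| 0.22 | $-1.8+3.1\,i$ | $1.12-0.19\,i$ |
| 0.29 | $-0.2+2.9\,i$ | $1.01-0.18\,i$ |

For comparison, $|r_2|$ lies between about 4 and 5 for these masses [3]. Rescaling the left-handed charm loop by $m_s/m_b$ is therefore a poor approximation to the right-handed one. The two helicity amplitudes acquire a relative strong phase of about $10^\circ$.

The right-handed amplitude enters the branching ratio only at order $m_s^2/m_b^2$, so it does not noticeably change the prediction of [7]. Its role is in polarization observables, which can be linear in $A_R$. Equation (5.1) refers to on-shell quarks and omits the two-loop penguin matrix elements. Its $\log m_s$ shows a sensitivity to collinear scales, which are nonperturbative in a meson. A prediction for $B\to K^*\gamma$ must therefore combine the vertex correction found here with spectator effects and with the quark-gluon contributions of [9,11].

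## Appendix A: Reduction to one integration

We fix $x$ and treat both lines together. Write $\Lambda=\bar a\omega+a^2m^2-a\bar ay\hat\Delta$, where $(m,\hat\Delta)$ is $(m_s,\Delta)$ or $(m_b,-\Delta)$. In this appendix $m_b=1$. Equation (2.26) requires

$$Y_{nj}=\int_0^1da\,dy\;a^ny^j\log\Lambda\qquad(n\le2,\ j\le1),$$

and the integrand $\hat T$ of the $x$ integration in (2.21).

Let $\Lambda_0$ and $\Lambda_1$ be the values of $\Lambda$ at $y=0$ and $y=1$. Define $w=\omega/\hat\Delta$, $\sigma=m^2/\hat\Delta$, $\kappa=w/a+\sigma a/\bar a$ and $\lambda=\log\Lambda_1-\log\Lambda_0$. The $y$ integrals are

$$\int_0^1\!dy\,\log\Lambda=\log\Lambda_1-1-\kappa\lambda,\qquad\int_0^1\!dy\,y\log\Lambda=\frac12\log\Lambda_1-\frac14-\frac{\kappa+\kappa^2\lambda}{2}.\tag{A.1}$$

We introduce the moments

$$\beta_n=\int_0^1\!da\,a^n\log\Lambda_1,\qquad\lambda_n=\int_0^1\!da\,a^n\lambda,\qquad E_n=\int_0^1\!da\,\frac{a^n\lambda}{\bar a}=E_0-\sum_{j=0}^{n-1}\lambda_j.$$

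In terms of these,

$$\begin{aligned}
Y_{n0}&=\beta_n-\frac1{n+1}-w\lambda_{n-1}-\sigma E_{n+1},\\
Y_{n1}&=\frac{\beta_n}{2}-\frac1{4(n+1)}-\frac12\big(wS_n+2w\sigma E_n+\sigma\bar S_n\big),
\end{aligned}\tag{A.2}$$

where $S_n=\int_0^1da\,a^{n-1}(1+w\lambda/a)$ and $\bar S_n=\int_0^1da\,a^{n+1}(1+\sigma a\lambda/\bar a)/\bar a$. Integrating the double poles by parts gives

$$\begin{aligned}
S_0&=1+\beta_0-\log\omega+\sigma\lambda_0,\qquad S_n=\frac1n+w\lambda_{n-2}\quad(n\ge1),\\
\bar S_n&=1+\beta_0-\log m^2+\sigma\lambda_0-\sum_{j=1}^{n+1}\frac1j-\sigma\sum_{j=0}^{n+1}E_j.
\end{aligned}\tag{A.3}$$

For $\hat T$, partial fractions in $y$ lead to

$$\hat\Delta\,\hat T=-Y_{10}+\frac{\log m^2-1}{2}+w\int_0^1\!da\Big[{\rm Li}_2\Big(1-\frac{\Lambda_1}{a^2m^2}\Big)-{\rm Li}_2\Big(1-\frac{\Lambda_0}{a^2m^2}\Big)\Big].$$

The bracket vanishes at both endpoints. Integrating by parts with the primitive $a-w$, we find

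$$\hat\Delta\,\hat T=-Y_{10}+\frac{\log m^2-1}{2}+w\big[2+\beta_0-\log m^2-\lambda_0-(1-w)E_0+2w\lambda_{-1}\big].\tag{A.4}$$

It remains to evaluate the moments. Factorize $\Lambda_i=\omega(1-\xi_i^+a)(1-\xi_i^-a)$, where $\xi_i^\pm$ solve

$$\omega\xi^2-(\omega+s_i-m^2)\xi+s_i=0,\qquad s_0=m^2,\quad s_1=m^2+\hat\Delta.$$

For $n\ge0$, $\beta_n$ and $\lambda_n$ are elementary integrals of $a^n\log(1-\xi a)$. The other two moments are

$$\begin{aligned}
\lambda_{-1}&=\sum_\pm\big[{\rm Li}_2(\xi_0^\pm)-{\rm Li}_2(\xi_1^\pm)\big],\\
E_0&=\sum_\pm\Big[{\rm Li}_2\Big(\frac{\xi_0^\pm}{\xi_0^\pm-1}\Big)-{\rm Li}_2\Big(\frac{\xi_1^\pm}{\xi_1^\pm-1}\Big)\Big].
\end{aligned}\tag{A.5}$$

Since ${\rm Im}\,\omega<0$, the $\Lambda_i$ have no zeros for $0\le a\le1$, and principal branches apply. Only the $x$ integration in (2.26) is left.

## Appendix B: The Mellin-Barnes representation

We set $m_b=1$ and keep ${\rm Im}\,z<0$ until the end. For $\rho\to0$ we have $\Lambda_j=\bar a(\omega+\chi_j)$, with

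$$\chi_s=e^{-i\pi}ay,\qquad\chi_b=\frac{a^2}{\bar a}+ay.$$

On the line ${\rm Re}\,t=1/2$ we use

$$\begin{aligned}
\log\Big(1+\frac\chi\omega\Big)&=\int\frac{dt}{2\pi i}\,\frac Pt\,\omega^{-t}\chi^t,\\
(\omega+\chi)^{-\nu}&=\int\frac{dt}{2\pi i}\,\frac{\Gamma(t)\Gamma(\nu-t)}{\Gamma(\nu)}\,\omega^{-t}\chi^{t-\nu}.
\end{aligned}\tag{B.1}$$

All the integrals below converge absolutely on this line, so their order may be exchanged. The $x$ integration turns $\omega^{-t}$ into $z^{-t}b(t)$ in $\delta_u$, and into $z^{-t}b(t+1)$ in $\delta_d$. We define $\theta_j$ by

$$T_j=\int\frac{dt}{2\pi i}\,z^{-t}\,b(t)\,P\,\theta_j(t).$$

For the $s$ line the logarithmic terms require

$$\int a(2+a-2ay)\chi_s^t=\frac{e^{-i\pi t}(t+6)}{(t+1)(t+2)(t+3)},\qquad\int a\bar y\,\chi_s^t=\frac{e^{-i\pi t}}{(t+1)(t+2)^2}.\tag{B.2}$$

In $T_s$ we split the logarithm into $\log[\bar a/(a^2\rho)]+\log(\omega+\chi_s)$. The second formula of (B.1) and its derivative at $\nu=1$ then give

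$$\theta_s=-e^{-i\pi t}\int a^{t+1}y^t\Big[\log\frac{\bar ay}{a\rho}-i\pi-\psi(1-t)-\gamma_E\Big]=\frac{e^{-i\pi t}\,\Psi}{(t+1)(t+2)}.\tag{B.3}$$

For $T_b$ we start from the first form of (2.21). After applying (B.1), the integrand is homogeneous of degree $t$ in $(a,v)$. Integrating over their sum leaves

$$\theta_b=\frac1{t+2}\int\frac{ya^2}{\bar a}\,\chi_b^{t-1}.$$

The function $\chi_b$ is linear in $y$ and runs from $a^2/\bar a$ to $a/\bar a$. Every $y$ integration therefore produces only powers of $a$ and $\bar a$. The $a$ integrations are Beta functions, with the individual terms continued analytically in $t$. Using

$$\frac{\Gamma(2+2t)\Gamma(1-t)}{\Gamma(1+t)}=\frac{tP}{b(t)},$$

we obtain

$$\begin{aligned}
\int a(2+a-2ay)\chi_b^t&=\frac{P}{t+1}\Big[\frac{t^2-t+2}{2}+\frac{2(4t^2+5t-3)}{b(t)(t+1)(t+2)(t+3)}\Big],\\
\int a\bar y\,\chi_b^t&=\frac{P}{(t+1)(t+2)}\Big[1+\frac{2(t^2+t-1)}{b(t)(t+1)(t+2)}\Big],\\
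\theta_b&=\frac{P}{t(t+1)(t+2)}\Big[\frac{2}{b(t)(t+1)}-t^2-2t-2\Big].
\end{aligned}\tag{B.4}$$

Inserting (B.2)–(B.4) into (2.31), with $b(t+1)=b(t)(t+1)/(4t+6)$, gives (2.33) and (2.34).
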